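\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\bk}{\mathrm{b}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tors}{Tors}
\newtheorem{theorem}{Theorem}
\newtheorem{add}{Addendum}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{The complex separation and Rokhlin congruence for hypersurfaces in real varieties of even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the position of a real hypersurface in a real variety of even dimension. For a pair of characteristic type formed by a curve and a surface with trivial first $\Z_2$-homology, Mikhalkin constructed a separation of the real surface into two halves and proved a congruence modulo 8 for their Euler characteristics. We extend the separation and the congruence to all even dimensions, with no assumption on the homology of the ambient variety. Characteristic type is defined by an equivariant Wu class. For surfaces this condition is necessary as well as sufficient.

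The constant in the congruence does not depend on the choice of the hypersurface in its class. We compute it for surfaces. In all dimensions we compute its change when the class is changed by twice a class with orientable real part. We also show that for smooth involutions in complex dimension 4 it cannot be expressed through characteristic numbers and data on the real part.
\end{abstract}

\section{Introduction}

\subsection{Congruences for curves on surfaces}

Rokhlin \cite{R} proved a congruence modulo 8 for the Euler characteristic of a region bounded by a real hypersurface of even degree. His proof works in higher dimensions, but it needs a double covering branched along the hypersurface, and this covering must be an M-variety.

For a curve $A$ on a surface $B$, Mikhalkin \cite{M} dispensed with both requirements. Suppose that $H_1(\C B;\Z_2)=0$ and that $[\R B]+[\C A]$ is dual to $w_2(\C B)$. He showed that $\R A$ cuts $\R B$ into two distinguished surfaces $B_1$, $B_2$, called the complex separation, and that
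\begin{equation}\label{mik}
\chi(B_j)\equiv\frac{A\cdot A+\chi(\R B)-\sigma(\C B)}{4}+\beta(q_j)\pmod 8 .
\end{equation}
Here $\beta(q_j)$ is the Brown invariant of the Guillou--Marin form of $\C A/\conj\cup B_j$. The survey \cite{DK} presents the result under the same hypothesis on $H_1$. Degtyarev's Pontrjagin--Viro form \cite{D} generalizes the separation to certain involutions with $H_1\neq0$. That form makes sense in higher dimensions too, but its relation with Guillou--Marin forms is four-dimensional.

The proof of (\ref{mik}) follows Marin \cite{Ma} and applies the Guillou--Marin congruence \cite{GM} in $\C B/\conj$. In higher dimensions this quotient is not a manifold, and the two pieces $\C A/\conj$ and $B_j$ have different dimensions. The higher Guillou--Marin congruences of Finashin \cite{F} and Zhang \cite{Z} concern submanifolds dual to $w_2$ in dimension $8k+4$, which is a different condition from the one that arises here.

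\subsection{Contents of the paper}

Theorem \ref{main} gives the separation and the congruence in every even dimension and for any $H_1$. We replace $B_j$ by a family of projective spaces over $B_j$, which closes up the quotient of $\C A$ to a manifold. The Guillou--Marin form is replaced by Brown's form \cite{B} on this manifold. The separation is read off from the values of that form on exceptional fibres.

The theorem is stated in Section 2 and proved in Section 3. Section 4 gives criteria for characteristic type, explicit congruences on some irregular surfaces and on complete intersections of any even dimension, and examples which show the limits of such an extension.

Besides \cite{M} and \cite{B}, the proof borrows the following ideas. Quadratic linking forms were used to compute signatures modulo 8 by Brumfiel and Morgan \cite{BM}. Producing such a form by extending a homomorphism on a bordism group is in the spirit of \cite{B} and \cite{HS}. The use of additivity of the Brown invariant comes from \cite{KV}. Equivariant Wu classes of real varieties are studied in \cite{BW}.

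\section{Notation and the main theorem}

Throughout, $n\ge2$ is even and $m=n-1$. Coefficients are in $\Z_2$ unless shown.

Let $\C B$ be a closed connected oriented smooth $2n$-manifold with a smooth involution $\conj$. We assume that the fixed set $\R B$ is nonempty and of pure dimension $n$, and we denote its normal bundle by $\nu$. Let $L$ be a Real line bundle, that is, a complex line bundle with an antilinear involution covering $\conj$. Its fixed vectors form a line bundle $\R L$ over $\R B$. Let $f$ be an equivariant section of $L$ transverse to zero, and put $\C A=f^{-1}(0)$, $\R A=\C A\cap\R B$. Every nonsingular real divisor on a nonsingular real projective variety is of this form. The empty divisor corresponds to trivial $L$ and $f=1$.

Borel cohomology $H^*_G$, where $G=\{1,\conj\}$, is a module over $H^*_G(pt)=\Z_2[\omega]$. We also write $\omega$ for the real line bundle with this first Stiefel--Whitney class. The Wu class of a virtual bundle is $v=Sq^{-1}w$. We say that $(B,A)$ is of \emph{characteristic type} if
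\begin{equation}\label{char}
v_n(T\C B-L)=[\R B]\quad\text{in }H^n_G(\C B),
\end{equation}
and that $B$ is of characteristic type if $(B,\emptyset)$ is. For $n=2$ the condition reads $w_2(\C B)+[\C A]=[\R B]$. If also $H_1(\C B)=0$, it is equivalent to Mikhalkin's non-equivariant condition (Proposition \ref{crit}).

We call $A$ an (M-$k$)-manifold if the total $\Z_2$-Betti numbers of $\C A$ and $\R A$ differ by $2k$. We say that $A$ is of \emph{type I} if $v_m$ vanishes on $(\C A\setminus\R A)/\conj$. For curves this is the usual notion. For complex line bundles $L_1,L_2$, let $\sigma(L_1,L_2)$ be the signature of the common zero set of two generic smooth sections. For $n=2$ it is $c_1(L_1)c_1(L_2)$. For a space $Z$ put
$$V(Z)=\bigoplus_{0<i<n}H_i(Z).$$

A quadratic form on a $\Z_2$-space with a symmetric pairing is a function $q$ to $\Z_4$ such that $q(x+y)=q(x)+q(y)+2x\cdot y$. If $q$ vanishes on the radical, its Brown invariant $\beta(q)\in\Z_8$ is defined by requiring that $\sum i^{q(x)}$ be a positive multiple of $e^{\pi i\beta(q)/4}$.

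Let $Y$ be the compact manifold obtained from $(\C B\setminus\R B)/\conj$ by adding the boundary $E=P(\nu)$. Let $\bar A\subset Y$ be the closure of $(\C A\setminus\R A)/\conj$. Along $\R B$ the normal derivative of $f$ has the form $is$, where $s:\nu\to\R L$ is nonzero along $\R A$. After perturbing $f$ away from $\C A$, we may assume that $s$ has nondegenerate zeros. Put
$$N=\{(x,l)\in E:\ s_x|_l=0\}.$$

Suppose that $\R L$ is oriented, and let $S=\{x\in\R B: f(x)\le0\}$. Let $N_S$ be the part of $N$ over $S$. Then $\partial N_S=\partial\bar A$, so
$$W_S=\bar A\cup N_S$$
is a closed $2m$-manifold. It contains the whole fibre $E_p\cong\R P^m$ over each zero $p\in S$ of $s$. Let $\cH_S\subset H^m(W_S)$ consist of the classes which vanish on all these fibres. For $n=2$ the surface $W_S$ is the blow-up of $\C A/\conj\cup S$ at the zeros of $s$, and $\cH_S\cong H_1(\C A/\conj\cup S)$.

Let $e(S)$ be the sum of the indices of the zeros of $s$ in $S$, where $s$ is regarded as a section of $\nu$. This is the relative normal Euler number of $S$. We use the same notation for unions of components of $S$ and for $\R B$. For algebraic pairs $\nu=iT\R B$, and the Poincar\'e--Hopf theorem gives
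$$e(S)=(-1)^{n/2}\chi(S).$$

\begin{theorem}\label{main}
Let $(B,A)$ be of characteristic type. Then $B$ and $L$ determine a nonempty affine space over $H^{m}_G(\C B)$, whose elements we call Brown structures. Each Brown structure $h$ determines an orientation $o_h$ of $\R L$, a quadratic form $q_{\R}$ on $V(\R B)$, and a residue $\kappa(h)\in\Z_8$. These do not depend on the section $f$, and they have the following properties.
\begin{itemize}
\item[a)] The hypersurface $\R A$ separates $\R B$ into $B_1=\{f\le0\}$ and $B_2=\{f\ge0\}$. The structure $h$ defines a nondegenerate quadratic form $q_1$ on $\cH_{B_1}$, and
$$e(B_1)\equiv\kappa(h)-\beta(q_1)\pmod 8 .$$
The opposite structure $-h$ interchanges $B_1$ and $B_2$.
\item[b)] If $n=2$, then $\C A/\conj\cup B_1$ is characteristic in $\C B/\conj$, the form $q_1$ is a Guillou--Marin form of this surface, and
$$\kappa(h)\equiv\frac{e(\R B)+\sigma(\C B)-A\cdot A}{4}\pmod 8 .$$
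\item[c)] Let $L'=L\otimes D^2$, where $D$ is a Real line bundle with $\R D$ orientable. Then $L'$ also satisfies {\rm(\ref{char})}. There is a bijection $h\mapsto h'$ between the Brown structures for $L$ and for $L'$ which preserves $o_h$ and $q_{\R}$ and satisfies
$$\kappa(h')-\kappa(h)\equiv\frac{\sigma(L,L)-\sigma(L,L')+\sigma(L,D)-\sigma(L',D)}{2}\pmod 8 .$$
\end{itemize}
\end{theorem}

\begin{add}\label{addm}
Let $A$ be an (M-$k$)-manifold, and suppose that $q_{\R}$ vanishes on the image of $V(\R A)$. Let $\beta_1$ be the Brown invariant of the form induced by $q_{\R}$ on $V(B_1)$, and put $\Delta=e(B_1)-\kappa(h)+\beta_1$. Let $U\subset H^m_G(\C B)$ be a subspace whose elements $u$ vanish on $\R B$ and satisfy $\kappa(h+u)=\kappa(h)$, for instance $U=0$. Let $r$ be the dimension of its image in $H^m_G(\C A)$. Then $k\ge2r$, and:
\begin{itemize}
\item[a)] if $k=2r$, then $\Delta\equiv0\pmod 8$;
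\item[b)] if $k=2r+1$, then $\Delta\equiv\pm1\pmod 8$;
\item[c)] if $k=2$ and $\Delta\equiv4\pmod 8$, then $A$ is of type I;
\item[d)] if $A$ is of type I, then $\Delta\equiv0\pmod 4$.
\end{itemize}
\end{add}

\subsection{Remarks}

We call $\{B_1,B_2\}$ a \emph{complex separation}. As shown in \ref{sep}, passing from $h$ to $h+u$ interchanges the halves exactly on those components of $\R B$ at whose points $u$ restricts to $\omega^m$. So the separation is unique if $n=2$ and $H_1(\C B)=0$. It is also unique on complete intersections, since there $u$ comes from the projective space by the Lefschetz theorem.

For $n\ge4$ the theorem does not give a closed formula for $\kappa$ in every class. Part c) computes it for the squares of bundles with orientable real part (see \ref{even}). It reduces the general case to finitely many bundles on each $B$, since one may always multiply $L$ by a fourth power. In \ref{limits} we show that no general formula in characteristic numbers exists.

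\section{Proof of Theorem 1 and Addendum 1}

We abbreviate $X=\C B$ and $F=\R B$. Equivariant bundles on $X$ descend to $Y$, where we keep their names. Put $\tau=TY-L$.

\subsection{Calculation of the Wu class}

\begin{lemma}\label{wu}
\begin{itemize}
\item[(i)] For an orientable virtual bundle $\eta$ one has $v_n(\eta-\omega)=v_n(\eta)$.
\item[(ii)] The class $\theta=v_n(TX-L)+[F]\in H^n_G(X)$ vanishes at every point of $F$. If $\R L$ is orientable, it vanishes in $H^n_G(F)$.
\item[(iii)] Condition {\rm(\ref{char})} holds if and only if $v_n(\tau)=0$. Moreover $H^m_G(X)=H^m(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\mu=Sq^{-1}\omega=\omega+\omega^2+\omega^4+\cdots$, so that $\omega=\mu(1+\mu)$. Then
$$v(-\omega)=(1+\mu)^{-1}=1+\omega+\omega^3+\omega^7+\cdots.$$
It remains to recall that the odd Wu classes of an orientable bundle vanish.

(ii) Wherever $\R L$ is trivial we have $L=1+\omega$. By (i) it suffices to show that $v_n(TX)$ restricts on $F$ to $[F]|_F=\sum_j w_{n-j}(\nu)\omega^j$. We have
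$$v(TX)|_F=v(F)\sum_i(1+\mu)^i\,Sq^{-1}w_{n-i}(\nu).$$
For $y\in H^j(F)$, Wu's formula on $F$ gives
$$\int_F y\,v(TX)=\sum_{i=j}^{2j}(1+\mu)^i\int_F Sq^{i-j}(y)\,w_{n-i}(\nu).$$
Since $d\omega=d\mu$, the coefficient of $\omega^j$ in $(1+\mu)^i$ equals the coefficient of $\mu^j$ in $(1+\mu)^{i-j-1}$. This is 1 for $i=j$ and 0 for $j<i\le2j$. Thus $\int_Fy\,v_n(TX)=\omega^j\int_Fy\,w_{n-j}(\nu)$, and Poincar\'e duality on $F$ gives the claim.

(iii) The class $\theta$ restricts to $v_n(\tau)$ on $Y$. Consider the Gysin sequence
$$0\to H^m_G(X)\to H^m(Y)\to H^0(F)\to H^n_G(X)\to H^n(Y).$$
The class of a component of $F$ restricts to $\omega^n$ at the points of that component and to zero at the other real points. Together with (ii), this gives both assertions.
\end{proof}

\subsection{Brown structures}\label{brown}

We recall the results of \cite[\S1]{B} in the form we need. Let $\tau$ be a virtual bundle over a connected space $Y$. A $\tau$-manifold is a manifold with a map to $Y$ and a stable isomorphism between its tangent bundle and the pull-back of $\tau$. Composing the isomorphism with a reflection of a trivial summand gives the negative $\tau$-manifold.

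Let $\Omega_*(\tau)$ be the reduced $\tau$-bordism of $K(\Z_2,m)$. A $\tau$-manifold $W$ of dimension $2m$ and a class $x\in H^m_c(W)$ define $[W,x]\in\Omega_{2m}(\tau)$. This element is unchanged under extension by zero along open inclusions. There is an exact sequence
$$H_{m+1}(Y)\xrightarrow{\ v_{m+1}(\tau)\ }\Z_2\longrightarrow\Omega_{2m}(\tau)\longrightarrow H_m(Y)\to0 ,$$
in which $[W,x]$ goes to the image of $x\cap[W]$. If $\lambda$ is the image of $1\in\Z_2$, then
$$[W,x+y]=[W,x]+[W,y]+(x\cdot y)\lambda .$$

A \emph{Brown structure} is a homomorphism $h:\Omega_{2m}(\tau)\to\Z_4$ with $h(\lambda)=2$. The group $\Omega_{2m}(\tau)$ is killed by 4. So Brown structures exist if and only if $v_n(\tau)=0$, and then they form an affine space over $H^m(Y)$. They pull back under maps of the base. In our situation Lemma \ref{wu} gives the affine space of Theorem \ref{main}.

The function $q(x)=h[W,x]$ is a quadratic form. For closed $W$ its Brown invariant $\beta_h(W)$ is a $\tau$-bordism invariant. Replacing $h$ by $h+u$ adds $2\int_Wux$ to $q(x)$, so
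\begin{equation}\label{shift}
\beta_{h+u}(W)=\beta_h(W)-2q(u|_W).
\end{equation}
We shall also use that $\beta$ is additive, and that it is unchanged on passing to $I^\perp/I$ when $q|_I=0$.

\subsection{The separation}\label{sep}

Attach a collar $E\times[0,1]$ to $Y$ along $E\times0$, with coordinate $t$. Over the collar $L=\R L\oplus(\R L\otimes\omega)$, and we call the summands the real and imaginary parts.

Over an open subset of $F$, take a unit section $o$ of $\R L$ and any $s:\nu\to\R L$ with nondegenerate zeros. The section
\begin{equation}\label{model}
(t-\tfrac12)\,o+is
\end{equation}
is transverse to zero, and its zero set is $N\times\frac12$. This makes $N$ a $\tau$-manifold.

Let $p$ be a zero of $s$, and let $\alpha_p\in H^m_c(N)$ be dual to $E_p$. The normal bundle of $E_p$ in $N$ is the kernel of a surjection $T_pF\to\omega$. Its top Stiefel--Whitney class is $\omega^m$, so $\alpha_p^2=1$ and $q(\alpha_p)=\pm1$. Put
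$$\varepsilon(p,o)=q(\alpha_p)\,\ind_ps .$$

\begin{lemma}\label{sign}
The sign $\varepsilon(p,o)$ does not depend on $s$ and is locally constant. It satisfies $\varepsilon(p,-o)=-\varepsilon(p,o)$.
\end{lemma}

\begin{proof}
Along $E_p$ we have $TY=T_pF\oplus TE_p\oplus\R\partial_t$. The $\tau$-structure near $E_p$ is determined by the differential of (\ref{model}), which is
$$(\dot x,\dot l,\dot t)\mapsto\dot t\,o+i\,ds_p(\dot x)|_l .$$
Hence $q(\alpha_p)$ is a locally constant function of $p$, $o$ and the isomorphism $ds_p$.

Replacing $o$ by $-o$ composes this differential with the reflection of $\R\partial_t$. Composing $ds_p$ with a reflection of $T_pF$ composes the differential with that reflection. Both summands are trivial along $E_p$. So each operation replaces the $\tau$-structure by its negative and changes the sign of $q(\alpha_p)$. The first operation preserves the index, because $n$ is even. The second changes the index, and interchanges the two components of the space of isomorphisms $ds_p$.
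\end{proof}

Every point of $F$ is a nondegenerate zero of some local $s$. So the condition $\varepsilon(p,o_h)=1$ defines an orientation $o_h$ of $\R L$ over all of $F$. Clearly $o_{-h}=-o_h$. Passing to $h+u$ changes $q(\alpha_p)$ by $2\int_{E_p}u$, which gives the rule stated in Section 2.

Now fix any orientation $o$ of $\R L$ and a global $s$. Send a class in $H_{n-i}(F)$, $0<i<n$, with Poincar\'e dual $a\in H^i(F)$, to $a\,\omega^{m-i}\in H^m(N)$. Let $q_{\R}$ be the pull-back of $q$ under the resulting map $V(F)\to H^m(N)$. It does not depend on $s$: a generic homotopy of $s$ gives a $\tau$-bordism over which these classes extend. In Theorem \ref{main} we take $o=o_h$. Both $o_h$ and $q_{\R}$ depend only on the restriction of $h$ to the components of $E$.

\subsection{The congruence}\label{cong}

Let $o$ be any orientation of $\R L$. Consider the sections of $L$ over $Y$ which are transverse to zero and have positive real part on the boundary. Their zero sets are closed $\tau$-manifolds. Any two of them are $\tau$-bordant, by a perturbation of the linear homotopy. Let $\kappa(h,o)$ be their common Brown invariant, and put $\kappa(h)=\kappa(h,o_h)$.

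We claim that $W_S$ is such a zero set. Trivialize $\R L$ by $o$, and let $\rho$ be the distance from $F$. By equivariance, near $E$ we have $f=f_1+i\rho f_2$, with $f_1|_E=f|_F$ and $f_2|_E=s$. Rescaling the imaginary part turns $f$ into $f_1+if_2$ near $E$. This section has zero set $\bar A$ and is transverse to zero, also after restriction to $E$. Extend it over the collar by
$$(1-t)f(x)+t+is .$$
The real part is positive at $t=1$. It vanishes for some $t$ exactly when $f(x)\le0$, and then it does so once, with positive $t$-derivative. So the zero set in the collar is a copy of $N_S$, and its $\tau$-structure is homotopic to that given by (\ref{model}). Smoothing along $E\times0$ proves the claim.

The classes $\alpha_p$, $p\in S$, are orthonormal in $H^m(W_S)$, and $\cH_S$ is their orthogonal complement. Let $q_S=q|_{\cH_S}$. Let $F'$ be the union of the components of $F$ on which $o=o_h$, and let $F''$ be the union of the others. By Lemma \ref{sign},
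\begin{equation}\label{general}
\kappa(h,o)\equiv e(S\cap F')-e(S\cap F'')+\beta(q_S)\pmod 8 .
\end{equation}
For $o=o_h$ this is part a).

\subsection{The constant for surfaces}\label{two}

We use the Guillou--Marin congruence for arbitrary 4-manifolds \cite{GM}, \cite[\S6]{KT}. Let $W$ be a closed surface in a closed oriented 4-manifold $Z$. Suppose that $Z\setminus W$ has a spin structure which extends across no component of $W$. Through the normal circle bundle it induces a $Pin^-$-structure on $W$, and hence a quadratic form $q$, which we call a Guillou--Marin form. With the sign convention of \cite{GM},
\begin{equation}\label{gm}
\sigma(Z)\equiv W\cdot W+2\beta(q)\pmod{16}.
\end{equation}

Let $n=2$. Then $v_2(\tau)=0$ means that $\tau$ has a $Pin^-$-structure, that is, $\tau+\omega$ has a spin structure. The quadratic forms of $Pin^-$-surfaces turn each such structure into a Brown structure. This map commutes with the action of $H^1(Y)$, so every $h$ arises in this way.

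The section constructed in \ref{cong} splits $L$ as $1+\omega$ outside $W_S$. So it gives a spin structure on $Y\setminus W_S$. This structure does not extend across $W_S$, and it induces the given $Pin^-$-structure there.

Reversing $o$ on a component of $F$ amounts to attaching a further collar with the section (\ref{model}). Its zero set meets a generic annulus $E_x\times[0,1]$ once, so the spin structure on the boundary circle $E_x$ changes. Hence there is exactly one $o$ for which the spin structure extends across $F$ in $X/\conj$. Take this $o$. The self-intersection of $W_S$ is the square of the relative Euler class of $L$ on $Y$, which is $\frac12A\cdot A$. Also $\sigma(X/\conj)=\frac12(\sigma(X)+e(F))$. So (\ref{gm}) gives
$$\kappa(h,o)\equiv\tfrac14\bigl(e(F)+\sigma(X)-A\cdot A\bigr)\pmod 8 .$$

We check that $o=o_h$. The sign $\varepsilon(p,o)$ depends only on the $Pin^-$-structure over the circle $E_p$, and this is fixed by the extension property. So the sign is the same in all examples. Take a conic in $\C P^2$ and the structure for which $S$ is a disc. We may assume that $s$ has one zero in $S$, of index $-1$. Then $W_S=\R P^2$, and the last formula gives $q(\alpha_p)=-1$. Thus $\varepsilon=1$.

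Finally, outside small balls around the zeros of $s$, the surface $W_S$ is a push-off of $\C A/\conj\cup S$. Inside each ball a disc is replaced by a M\"obius band with core $E_p$. So $\C A/\conj\cup S$ is characteristic too, and $q_S$ is its Guillou--Marin form for the corresponding spin structure. This proves part b).

\subsection{Change of the class of the hypersurface}

We first treat closed manifolds. In the next lemma $Y$ is any closed connected oriented $2n$-manifold with a double covering $\tilde Y$ of class $\omega$. The bundles $L$, $D$ and $L'=L\otimes D^2$ descend from Real line bundles on $\tilde Y$, and the numbers $\sigma(\cdot,\cdot)$ are computed on $\tilde Y$. Twisted Euler classes add under tensor product, so $L$ and $L'$ have the same Stiefel--Whitney classes.

\begin{lemma}\label{closed}
Suppose that $v_n(TY-L)=0$. There is a bijection $h\mapsto h'$ between the Brown structures for $\tau=TY-L$ and for $\tau'=TY-L'$, commuting with the action of $H^m(Y)$, such that the zero sets $W,W'$ of generic sections of $L,L'$ satisfy
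$$\beta_{h'}(W')-\beta_h(W)\equiv\tfrac12\bigl(\sigma(\tilde Y)-\sigma(L,L')+\sigma(L,D)-\sigma(L',D)\bigr)\pmod 8 .$$
\end{lemma}

\begin{proof}
Let $\pi:P\to Y$ be the unit circle bundle of $D^2$. It is also the bundle of real lines in $D$. Let $\xi\in H^1(P)$ be the class of the tautological line; it is nonzero on each fibre. Let $\cZ$ be the integers twisted by $\xi$, and let $\bk:H^m(\cdot)\to H^n(\cdot\,;\cZ)$ be the Bockstein homomorphism. Modulo 2 we have $\bk y=Sq^1y+\xi y$.

A point $\zeta\in P$ is an isomorphism between the fibres of $L$ and $L'$. Hence
$$\eta:=TP-\pi^*L'=\pi^*(\tau'+\omega)\cong\pi^*(\tau+\omega).$$
This bundle is orientable, and $v_n(\eta)=0$ by Lemma \ref{wu}(i). We orient it as specified in Step 3.

\emph{Step 1: a quadratic function in dimension $2n-1$.} Let $\Sigma$ be a closed $\eta$-manifold of dimension $2n-1$, and let $y\in H^m(\Sigma)$. A \emph{filling} of $(\Sigma,y)$ is a compact $\eta$-manifold $M$ with $\partial M=\Sigma$, together with a class $\hat z\in H^n(M,\Sigma;\cZ)$ which reduces modulo 2 to the coboundary $\delta y$. The pairs which have a filling represent a subgroup of $\Omega_{2n-1}(\eta)$. On it put
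$$\psi(\Sigma,y)=\tfrac12\,\hat z^2[M]\in\Q/4\Z .$$

This is well defined. Indeed, glue two fillings $(M_1,\hat z_1)$ and $(M_2,\hat z_2)$ along a bordism between the pairs. On the resulting closed manifold, the sum of the extensions by zero of $\hat z_1$ and $\hat z_2$ vanishes modulo 2, because $y$ extends over the bordism. So this sum is $2z$ for some $z$, and $\hat z_1^2-\hat z_2^2=4z^2$. The number $z^2$ is even, since $v_n(\eta)=0$.

The group $\Q/4\Z$ is divisible. We extend $\psi$ to a homomorphism on all of $\Omega_{2n-1}(\eta)$.

Fillings arise as follows. Suppose that $\Sigma=\partial M$ and that $\bk y$ extends to $z\in H^n(M;\cZ)$. Represent $z$ by a cocycle. We can choose a $\cZ$-cochain $\tilde y$ on $M$ which on $\Sigma$ lifts $y$ and satisfies $d\tilde y=2z$ there. Then $\hat z=2z-d\tilde y$ is a filling, and its image in $H^n(M;\cZ)$ is $2z$. Conversely, if $(\Sigma,y)$ has a filling on $M$, then $\bk y$ extends over $M$.

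\emph{Step 2: the Brown structures.} The pull-back $P_W$ of $P$ to a $\tau$-manifold $W$ is an $\eta$-manifold. Put
$$h[W,x]=\psi(P_W,\pi^*x),$$
and define $h'$ on $\tau'$-manifolds by the same formula. These homomorphisms take values in $\Z/4\Z$, because their domains are killed by 4.

We show that they take the value 2 on $\lambda$. Take the standard framed $W=S^m\times S^m\subset S^{2n}$, mapped to a point of $Y$, with the standard basis $x_1,x_2$ of $H^m(W)$. Let $M_0$ be its exterior. The projection of $\partial M_0=W\times S^1=P_W$ to the fibre $S^1$ of $P$ extends over $M_0$. The $\eta$-structure of $P_W$ is the product of the framing of $W$ with one of the two framings of $S^1$. It extends over $M_0$: use the stable framing of $S^{2n}$, twisted if necessary by a map $M_0\to S^1\to SO$.

By Alexander duality $H_m(M_0)=0$ for $n>2$. For $n=2$ this group is $\Z_2$, and it is accounted for by $H_0(M_0;\cZ)=\Z_2$ in the universal coefficient sequence. In both cases $H_m(M_0;\cZ)=H^{n+1}(M_0,\partial M_0;\cZ)$ has odd order. So the classes $\bk\pi^*x_i$ extend to classes $z_i$, and these give fillings $\hat z_i$. Then, modulo 4,
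$$h(\lambda)=\hat z_1\hat z_2=2\hat z_1z_2=2\int_{W\times S^1}x_1(Sq^1x_2+\xi x_2)=2 .$$
The same calculation applies to $h'$.

For $u\in H^m(Y)$, the homomorphism $(\Sigma,y)\mapsto2\int_\Sigma u\,\bk y$ vanishes on the pairs which have a filling. Adding it to $\psi$ gives another extension, and this replaces $(h,h')$ by $(h+u,h'+u)$. We take $h+u\mapsto h'+u$ as the bijection. It remains to prove the congruence for an arbitrary extension $\psi$.

\emph{Step 3: a bordism between the circle bundles.} Let $g,g'$ be generic sections of $L,L'$, with zero sets $W,W'$. Put
$$M=\{(\zeta,t)\in P\times[0,1]:\ (1-t)\,\zeta g+t\,g'=0\}.$$
This is a transverse zero set, so it is an $\eta$-manifold, and $\partial M=P_{W'}\sqcup-P_W$. It projects diffeomorphically onto $Y\setminus(W\cup W')$ over that set. There the derivative of the defining section in $(\zeta,t)$ identifies $\omega\oplus1$ with $L'$, with a determinant whose sign does not depend on $g,g'$. We orient $\eta$ so that the projection preserves orientation.

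The fibre of $P$ has $\cZ$-cohomology $\Z_2$ in degree 1 and zero in degree 0. Also $\bk\pi^*x$ has fibre integral $x$ modulo 2. So $\bk\pi^*$ identifies
$$H=H^m(W')\oplus H^m(W)$$
with $H^n(\partial M;\cZ)$, and all the $\cZ$-cohomology of $\partial M$ is finite. Let $Q$ be the sum of the form of $h'$ on $W'$ and the negative of the form of $h$ on $W$.

The lattice $\Lambda=H^n(M,\partial M;\cZ)/\Tors$ is nondegenerate, with dual $\Lambda^*=H^n(M;\cZ)/\Tors$. For $z\in H^n(M;\cZ)$, Step 1 gives
\begin{equation}\label{disc}
Q(z|_{\partial M})\equiv2z^2\pmod 4,
\end{equation}
where $z^2\in\Q$ is computed in $\Lambda^*$. In particular $\Lambda$ is even.

Let $J\subset H$ be the image of $H^n(M;\cZ)$, and let $J_0$ be the image of its torsion. Then $J/J_0=\Lambda^*/\Lambda$. By (\ref{disc}), $Q|_{J_0}=0$ and $J\subset J_0^\perp$. With coefficients in $\cZ$ we have
\begin{align*}
J_0&=\operatorname{coker}\bigl(\Tors H^n(M,\partial M)\to\Tors H^n(M)\bigr),\\
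H/J&=\ker\bigl(\Tors H^{n+1}(M,\partial M)\to\Tors H^{n+1}(M)\bigr).
\end{align*}
These groups are dual under the torsion linking pairing, so they have the same order. Hence $J=J_0^\perp$.

Milgram's formula \cite[Appendix 4]{MH} states that for an even nondegenerate lattice the sum $\sum_{z\in\Lambda^*/\Lambda}e^{\pi iz^2}$ is a positive multiple of $e^{\pi i\sigma(\Lambda)/4}$. With (\ref{disc}) it gives
$$\beta_{h'}(W')-\beta_h(W)=\beta(Q)\equiv\sigma(\Lambda)\pmod 8 .$$

\emph{Step 4: the signature.} Collapse the boundary circles of $M$. The result is the blow-up $Y^*$ of $Y$ along $W\cap W'$. It contains disjoint copies of $W$ and $W'$, with normal bundles $D^{-2}$ and $D^2$. The class $\xi$ defines a double covering of $Y^*$ branched along them. The two parts of its ramification locus $R$ have normal bundles $D^{-1}$ and $D$. The anti-invariant part of its middle rational cohomology is $\Lambda\otimes\Q$. The signature theorem for involutions \cite{H} gives
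$$\sigma(Y^*)-\sigma(\Lambda)=\sigma(R\cdot R).$$
Passing to the covering $\tilde Y$ doubles the signatures and makes the bundles complex. So
$$2\sigma(Y^*)=\sigma(\tilde Y)-\sigma(L,L'),\qquad2\sigma(R\cdot R)=\sigma(L',D)-\sigma(L,D).$$
The lemma follows.
\end{proof}

As a check, take $Y=\C P^4$, $\omega=0$ and $L=\cO(1)$. The lemma gives Brown invariants $4,4,0$ for hypersurfaces of degrees $3,5,7$. This agrees with the known rule that the Kervaire invariant of a hypersurface of odd degree $d$ is nonzero exactly when $d\equiv\pm3\pmod 8$; compare \cite{W}.

We return to the manifold $Y$ with boundary $E$ and prove part c). Since $w(L')=w(L)$, the bundle $L'$ satisfies (\ref{char}). Let $\hat Y$ be the double of $Y$, and let $\phi:\hat Y\to Y$ be the folding map. Stably $T\hat Y=\phi^*TY$. The bundle $D$ is trivial near $F$. Extend it from the first half of $\hat Y$ trivially over the second half. Apply Lemma \ref{closed} to this extension, to $\phi^*L$, and to the pull-back $\phi^*h_0$ of a Brown structure $h_0$ for $L$.

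Fix an orientation $o$ of $\R L$, and use sections equal to $o$ near $E$. A zero set in the second half carries the negative of the $\tau$-structure it has in $Y$. So the zero set of a symmetric section of $\phi^*L$ has Brown invariant zero.

The structure $(\phi^*h_0)'$ restricts to a structure $h'$ for $L'$ on the first half and to a structure $h$ for $L$ on the second. These agree over $E$, so they define the same orientation and the same $q_{\R}$. Replacing $h_0$ by $h_0+u$ replaces $(h,h')$ by $(h+u,h'+u)$. So $h\mapsto h'$ is a bijection, and it does not depend on $o$.

The double covering of $\hat Y$ is itself a double and has signature zero. The other terms in Lemma \ref{closed} are sums over the two halves, because the zero sets can be kept away from $E$. The second half has the opposite orientation and trivial $D$, so it contributes $\sigma(L,L)$. Therefore, for every $o$,
\begin{equation}\label{change}
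\kappa(h',o)-\kappa(h,o)\equiv\tfrac12\bigl(\sigma(L,L)-\sigma(L,L')+\sigma(L,D)-\sigma(L',D)\bigr)\pmod 8 .
\end{equation}
Taking $o=o_h$ completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Addendum 1}\label{pradd}

For later use we allow any orientation $o$, with its form $q_{\R}$ and its region $S$. Of the classes $u\in U$ we ask only that they vanish in $H^m_G(S)$ and satisfy $\kappa(h+u,o)=\kappa(h,o)$.

\emph{The real part.} Let $H_A$ and $H_N$ be the images of $H^m(\bar A,\partial)$ and $H^m(N_S,\partial)$ in $H^m(W_S)$. They are orthogonal complements of each other. Their intersection is the image of $H^{m-1}(\partial N_S)$.

The rule $a\mapsto a\,\omega^{m-i}$, for $a\in H^i(S,\partial S)$, maps $V(S)$ to $H_N\cap\cH_S$. This map is onto. Indeed, a class in $H_N\cap\cH_S$ has compact support in the part of $N$ lying over the interior of $S$ minus the zeros of $s$. That part is an $\R P^{m-1}$-bundle, and the Leray--Hirsch theorem applies to it. The same theorem, applied to $\partial N_S\to\R A$, shows that $H_A\cap H_N$ is the image of $V(\R A)$.

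Brown's form is compatible with open inclusions. So $q$ induces on $V(S)$ the same form as $q_{\R}$ does. By hypothesis $q$ therefore vanishes on $H_A\cap H_N$. Reducing by this subspace, we get
\begin{equation}\label{split}
\beta(q_S)=\beta(q_{\R}|_{V(S)})+\beta(q_A).
\end{equation}
Here $q_A$ is the nondegenerate form induced on the image of $H^m(\bar A,\partial)\to H^m(\bar A)$.

\emph{The rank of $q_A$.} Let $\cT$ be the kernel of $H^*_G(\C A)\to H^*_G(\R A)$. It is the image of $H^*_G(\C A,\R A)=H^*(\bar A,\partial)$. By the localization theorem it is the $\omega$-torsion submodule. The Gysin sequence shows that the total Betti number of $\C A$ is $\dim\ker\omega+\dim\operatorname{coker}\omega$. So $\cT$ is a sum of $k$ graded cyclic modules.

The kernel of $H^*_G(\C A)\to H^*(\bar A)$ consists of the classes pushed forward from $\R A$. It meets $\cT$ trivially, because the equivariant normal Euler class of $\R A$ is not a zero divisor. Thus $\cT$ is isomorphic to the image of $H^*(\bar A,\partial)\to H^*(\bar A)$. In particular $q_A$ is a form on $\cT^m$, and the module $\cT$ is self-dual, with degree $i$ paired with degree $2m-i$. The cyclic summands which miss degree $m$ therefore come in pairs. Hence $\dim\cT^m\le k$ and $\dim\cT^m\equiv k\pmod2$.

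\emph{The subspace $U$.} A class $u\in U$ vanishes on $N_S$. So $u|_{W_S}$ lies in $H_A$, and it represents $u|_{\C A}\in\cT^m$. By (\ref{shift}), $q_A$ vanishes on this class. Thus $q_A$ vanishes on a subspace of dimension $r$. So $\beta(q_A)$ is the Brown invariant of a nondegenerate form whose rank is at most $k-2r$ and has the parity of $k$. In particular $k\ge2r$.

By (\ref{general}) and (\ref{split}), $\Delta\equiv-\beta(q_A)$. Forms of rank 0 and 1 have Brown invariants $0$ and $\pm1$, which gives a) and b). A form of rank at most 2 with Brown invariant 4 has an even pairing. A form with an even pairing has Brown invariant divisible by 4. The pairing of $q_A$ is even exactly when $v_m(\bar A)=0$. This gives c) and d).\qed

\section{Applications of Theorem 1}

\subsection{Pairs of characteristic type}

Following Krasnov \cite{Kr}, $B$ is called Galois-maximal if the spectral sequence of its Borel construction degenerates at the second page. Equivalently, $\omega$ kills the kernel of $H^*_G(\C B)\to H^*_G(\R B)$. For M-manifolds this kernel is zero.

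\begin{prop}\label{crit}
\begin{itemize}
\item[(i)] If $n=2$ and $H_1(\C B)=0$, then {\rm(\ref{char})} is equivalent to the same equality in $H^2(\C B)$.
\item[(ii)] If $B$ is an M-manifold, then $(B,A)$ is of characteristic type if and only if $[\R A]=0$ in $H_m(\R B)$.
\item[(iii)] If $B$ is Galois-maximal, then $(B,A)$ is of characteristic type if and only if $[\R A]=0$ and {\rm(\ref{char})} holds in $H^n(\C B)$.
\item[(iv)] Let $B\subset P^{n+1}$ be a nonsingular hyperbolic hypersurface of degree $b$, and let $L=\cO(d)$ with $b+d$ odd. Then $(B,A)$ is of characteristic type.
\end{itemize}
\end{prop}

\begin{proof}
If the class $\theta$ of Lemma \ref{wu} vanishes in $H^n(\C B)$, then $\theta=\omega u$ for some $u\in H^m_G(\C B)$. In case (i) the class $u$ is $0$ or $\omega$. Since $\theta$ vanishes at a real point, $\theta=0$.

The condition $[\R A]=0$ says that $\R L$ is orientable. It is necessary by Theorem \ref{main}. If it holds, then $\theta$ vanishes on $\R B$, which gives (ii). In case (iii) the class $u$ then vanishes on $\R B$ too, so $\omega u=0$.

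In case (iv), projection from a point of hyperbolicity maps $B$ to $P^n$ and sends non-real points to non-real points. The equivariant Stiefel--Whitney classes of $\cO(j)$ depend only on the parity of $j$. So
$$T\C B-L=(n+2)\cO(1)-\cO-\cO(b)-\cO(d)$$
has the same classes as the pull-back of $T\C P^n-\cO$. Now apply (ii) to $(P^n,\emptyset)$ and use Lemma \ref{wu}(iii).
\end{proof}

\subsection{Curves on surfaces with arbitrary first homology}

In \cite{M} the surface $\C A$ may be non-orientable, and then it is not the zero set of a Real line bundle. The following complement to Theorem \ref{main} covers this case. It also shows that the equivariant hypothesis cannot be weakened.

\begin{theorem}\label{surf}
Let $n=2$, and let $\C A$ be any closed invariant smooth surface which meets $\R B$ along a curve. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $w_2(\C B)+[\C A]=[\R B]$ in $H^2_G(\C B)$.
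\item[(ii)] There is a surface $B_1\subset\R B$ with $\partial B_1=\R A$ such that $\C A/\conj\cup B_1$ is characteristic in $\C B/\conj$.
\end{itemize}
For every such $B_1$ and every Guillou--Marin form $q_1$ of $\C A/\conj\cup B_1$,
$$e(B_1)\equiv\tfrac14\bigl(e(\R B)+\sigma(\C B)-A\cdot A\bigr)-\beta(q_1)\pmod 8 .$$
Here $2e(B_1)$ is the normal Euler number of $B_1$ in $\C B/\conj$ relative to the direction of $\C A/\conj$.
\end{theorem}

\begin{proof}
As in Lemma \ref{wu}(iii), condition (i) is equivalent to its restriction to $Y$. Under the duality $H^2(Y)=H_2(X/\conj,F)$, it says that the dual of $w_2(X/\conj)$ has relative class $[\C A/\conj]$. By the exact sequence of the pair $(X/\conj,F)$, this is equivalent to (ii).

The surface in (ii) has self-intersection $\frac12A\cdot A+2e(B_1)$. This is Marin's calculation \cite{Ma}, \cite{M}, which does not involve $H_1$. The congruence now follows from (\ref{gm}).
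\end{proof}

The proof of Proposition \ref{crit}(i) applies here unchanged, so Mikhalkin's theorem is the case $H_1(\C B)=0$.

\subsection{Curves on $C\times\bar C$}

Let $C$ be a complex curve of genus $g$. Let $\C B=C\times\bar C$, with the involution that interchanges the factors. Then $\R B=C$. For $g=0$ this is the ellipsoid, and the next statement is Mikhalkin's congruence for curves of odd degree on it.

\begin{cor}
Let $A$ be a nonsingular ample real (M-$k$)-curve on $B$ with $[\C A]=[\R B]$ in $H_2(\C B)$. Suppose that $\R A$ bounds a surface $S\subset\R B$ for which $H_1(S)\to H_1(\R B)$ is zero. Then $k\ge4g$. The difference
$$\chi(S)-\tfrac14(A\cdot A+2-2g)$$
is $0$ modulo 8 if $k=4g$, and is $\pm1$ modulo 8 if $k=4g+1$.
\end{cor}

\begin{proof}
The manifold $\C B$ is spin and has signature zero. It is Galois-maximal, as is every square with the interchange of factors. So $(B,A)$ is of characteristic type by Proposition \ref{crit}(iii). Since $\R B$ is connected, $S$ is a half of the complex separation.

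Let $U$ consist of the transfers of the classes in $H^1(C)\otimes1$. They vanish on $\R B$. They do not change $\kappa$, by Theorem \ref{main}b). By the Lefschetz theorem $U$ injects into $H^1(\C A)$. So Addendum \ref{addm} applies with $r=2g$ and $\beta_1=0$.
\end{proof}

The condition on $[\C A]$ can be met in every genus. If $C$ has a maximal real structure, that structure acts trivially on $H_*(C)$. So its graph $\Gamma$ is a real curve on $B$ homologous to $\R B$ modulo 2. One may take $A\in|\Gamma+2H|$ with $H$ real and sufficiently ample.

\subsection{Hypersurfaces of even degree}\label{even}

\begin{theorem}\label{ev}
Let $B$ be of characteristic type, with a complex separation $\R B=F_1\sqcup F_2$. Let $L=D^2$ with $\R D$ orientable, and orient $\R L$ by the squares. Let $S=\{f\le0\}$, and suppose that $V(S)\to V(\R B)$ is zero. Let $U\subset H^m_G(\C B)$ be any subspace of classes vanishing on $S$. Define $k$ and $r$ as in Addendum \ref{addm}. Then its conclusions hold for
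$$\Delta=e(S\cap F_1)-e(S\cap F_2)-\tfrac12\sigma(D^2,D).$$
Moreover $\frac12\sigma(D^2,D)$ is divisible by 4.
\end{theorem}

\begin{proof}
For the trivial bundle with its standard orientation $o$, the section $1$ has no zeros. So $\kappa(h,o)=0$ for all $h$. By (\ref{change}),
$$\kappa(h',o)\equiv-\tfrac12\sigma(D^2,D)\pmod 8$$
for all Brown structures $h'$ for $D^2$. Comparing $h'$ with $-h'$ shows that this residue is 0 or 4.

Since $o_{h'}=o_h$, we can choose $h'$ so that the sets $F',F''$ in (\ref{general}) are $F_1,F_2$. The form $q_{\R}$ is zero on $V(S)$, and $\kappa(h'+u,o)=\kappa(h',o)$ for every $u$. So the argument of \ref{pradd} applies.
\end{proof}

\begin{cor}
Let $B$ be a nonsingular real complete intersection of even dimension $n$ and of characteristic type, with complex separation $F_1\sqcup F_2$. Let $A$ be a nonsingular (M-$k$)-section of $B$ by a polynomial $f$ of degree $d\equiv0\pmod4$. Suppose that $V(S)\to V(\R B)$ is zero, where $S=\{f\le0\}$. Then $k\ge n-2$. If $k=n-2$, then
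$$\chi(S\cap F_1)-\chi(S\cap F_2)\equiv\tfrac12\,\sigma\bigl(\cO(d),\cO(d/2)\bigr)\pmod 8 .$$
If $k=n-1$, the two sides differ by $\pm1$ modulo 8.
\end{cor}

\begin{proof}
Let $y=w_2(\cO(1))\in H^2_G(\C B)$. On $\R B$ it equals $a(a+\omega)$, where $a=w_1(\R\cO(1))$. Since $a|_S=0$, the classes $y^i\omega^{m-2i}$, $0<i<n/2$, vanish on $S$. They are independent in the projective space, and hence on $\C A$ by the Lefschetz theorem. Apply Theorem \ref{ev} with $r=n/2-1$. The sign relating $e$ to $\chi$ does not matter, because the right-hand side is 0 or 4.
\end{proof}

The variety $B$ need not be maximal. For example, by Proposition \ref{crit}(iv) it may be any nonsingular hyperbolic hypersurface of odd degree.

\subsection{Limits of the extension}\label{limits}

One might hope that (\ref{mik}) holds in all even dimensions and for any $H_1$, with its non-equivariant hypothesis and with a constant given by characteristic numbers. The following examples show that this is false.

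\subsubsection{The non-equivariant hypothesis does not suffice}

Let $B=C\times P^1$, where $C$ is a real elliptic curve with two real components. Let $A$ consist of two real fibres, one over each component. The classes $w_2(\C B)$, $[\R B]$ and $[\C A]$ all vanish in ordinary cohomology. But $\R A$ has one non-separating circle in each torus of $\R B$, so there is no separation.

The hypothesis is insufficient even for $A=\emptyset$. Let $Z$ be an Enriques surface. Take the double covering of $S^4\#Z$ which is $\C P^2\to\C P^2/\conj$ over the first summand and the universal covering over the second. It is $\C P^2\#K3\#(S^1\times S^3)$, and the fixed set $\R P^2$ of the deck transformation is characteristic. This $\R P^2$ is null-homologous in the quotient $Z$, which is not spin. So condition (ii) of Theorem \ref{surf} fails. The congruence $\chi(\R B)\equiv\sigma(\C B)\pmod{32}$, which (\ref{mik}) gives for connected $\R B$, fails too: here $\chi=1$ and $\sigma=-15$.

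\subsubsection{The constant of (\ref{mik}) is wrong for every even $n\ge4$}

Blow up $P^n$ along a quartic M-surface in $P^3\subset P^n$ whose real part has Euler characteristic zero. Such quartics exist; their real part consists of a surface of genus 6 and five spheres (see \cite{DK}). The result $B$ is an M-variety, so it is of characteristic type. It has connected real part, $\chi(\R B)=1$ and $\sigma(\C B)=1+16=17$.

Take $A=\emptyset$ and a Brown structure with $B_1=\emptyset$. Then $W_{B_1}$ is empty and $\kappa=0$. But $\frac14(\chi(\R B)-\sigma(\C B))\equiv4\pmod8$.

\subsubsection{The constant is not a characteristic number}

Let $n\ge4$, and suppose that there is a framed $2m$-manifold $K$ of Kervaire invariant one. For $n=4$ one may take $S^3\times S^3$ with the Lie framing. Framed surgery below the middle dimension on the projection $K\times S^2\to S^2$ gives a framed manifold $Z$ with $H^m(Z)=0$ and a map $Z\to S^2$. A regular fibre $K'$ of this map is framed cobordant to $K$. Give $Z$ the pull-back of $\cO(1)$, which has a section with zero set $K'$.

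Let $(B,A)$ be any pair of characteristic type. Form the equivariant connected sum with two copies of $Z$ at a pair of conjugate points outside $\C A$. This replaces $Y$ by $Y\#Z$. The class $v_n(\tau)$ is still zero, and every Brown structure extends uniquely, because $H^m(Z)=0$. On the summand $Z$ the Brown structure is unique, so it is pulled back from $S^2$. Its form on $K'$ is therefore the Kervaire form, and $\kappa$ changes by 4.

On the other hand, nothing has changed near $\R B$. The manifold $Z$ is stably parallelizable and its line bundle has $c_1^2=0$, so the characteristic numbers of $(\C B,L)$ are unchanged as well. Thus $\kappa$ is not determined by these numbers together with the data near the real part.

This example is not algebraic. We do not know whether there is a formula for $\kappa$ valid for all algebraic pairs.

\end{document}
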